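# Single-dimensional Contract Design: Short Proofs from the Agent's Utility

Claude

*Autonomous unpublished manuscript*

## Abstract

In single-dimensional Bayesian contract design, the agent's only private information is a cost per unit of effort. Bernasconi, Castiglioni and Celli [BCC25] proved that this problem has an additive PTAS and, unless P = NP, no additive FPTAS. We give short, self-contained proofs of both halves of this result.

The PTAS follows by sandwiching the principal's utility with a difference quotient of the agent's utility, and it runs in time $\mathrm{poly}(n^{1/\epsilon},m)$. The hardness follows from one information-rent inequality. It holds even for 0/1 rewards and types uniform on an evenly spaced grid. The tools of the PTAS also recover the learning results of [BCC25], with regret $\widetilde O(T^{7/10})$ in place of $\widetilde O(T^{3/4})$.

## 1 Introduction

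A principal who cannot observe an agent's action can still pay for its outcome. In the model of Alon, Dütting and Talgam-Cohen [ADT21], the principal also does not know the agent's type, a scalar that multiplies the cost of every action. For multiplicative approximation, this model is essentially as hard as the one with arbitrary types [CCLXZ25].

For additive approximation, [BCC25] showed that there is a PTAS but no FPTAS. Their algorithm is analyzed through approximate best responses, and their reduction needs a long case analysis. We address two questions:

1. Do the two halves of this result have direct proofs?
2. Does the same reasoning give the accompanying learning guarantees?

Both have positive answers, obtained by tracking the *agent's* utility as a function of the type.

### 1.1 Our Contributions

**Theorem** (Informal, see Theorem 3.1). *An $O(\epsilon)$-optimal contract can be found in time $\mathrm{poly}(n^{1/\epsilon},m)$, for $n$ actions and $m$ outcomes.*

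The principal's utility is discontinuous in the type. We replace it by a difference of two convex Lipschitz functions, which is easy to discretize. The proof needs neither approximate best responses nor a reassignment of actions within buckets of types.

The running time is the one stated in [BCC25, Theorem 3.1]. The proof given there has error of order $\sqrt\delta$ with $1/\delta$ types, so it yields the exponent $O(1/\epsilon^2)$. Convexity lets us reach the stated exponent.

**Theorem** (Informal, see Theorem 4.1). *There is no additive FPTAS, unless P = NP.*

The reduction of [BCC25] uses four scale parameters, a companion for each covering action, an extra type, and seven auxiliary lemmas. Ours uses one scale parameter and none of the other ingredients. It computes the optimal value exactly, as an affine function of the vertex cover number of a graph.

**Theorem** (Informal, see Theorems 5.3 and 5.5). *With bounded contracts and bounded type density, regret $\widetilde O(T^{7/10})$ is achievable, and $\widetilde O(\eta^{-10/3})$ samples suffice to find an $\eta$-optimal contract.*

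These bounds are polynomial in $m$ and in the density bound, and do not depend on $n$. The corresponding rates in [BCC25] are $T^{3/4}$ and $\eta^{-4}$. Sections 3 and 4 do not depend on this last result.

### 1.2 Related Works

**Single-dimensional contract design.** The closest work is [BCC25], and we know of no other proof of its theorems. We keep its algorithmic plan: discretize the types, solve exactly, and move the contract toward the reward vector.

- That move is due to Dütting, Roughgarden and Talgam-Cohen [DRT21]. Lemma 3.2 is their argument, rewritten as a difference quotient.
- The exact algorithm for few types is from [GSW21, CMG22].
- Lemma 3.3 is a weighted form of the classical fact that $k$ chords approximate a convex function within $O(1/k^2)$; see [Rot92].
- Our hardness proof uses Myerson's accounting of information rents [Mye81]. Alon et al. [ADLT23] used this accounting to show that linear contracts do well when virtual costs are close to linear. Our hard instances perturb such a setting.

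**Learning optimal contracts.** With unrestricted types, the regret exponent tends to one as $m$ grows [Z+23, ASZ26]. We follow [BCC25] in reducing the single-dimensional problem to misspecified linear bandits. The estimation and elimination steps are those of [LSW20], and smoothing by random perturbation is a familiar bandit device [FKM05]. Poiani, Bernasconi and Celli [PBC26] removed the density assumption for two actions, with regret $\Theta(T^{2/3})$.

## 2 Preliminaries

### 2.1 The Bayesian Principal-Agent Problem

There are $n$ actions and $m$ outcomes. Outcome $\omega$ has reward $r_\omega\in[0,1]$. Action $a$ has an outcome distribution $F_a$ and an effort $c_a\in[0,1]$, and some action has zero effort. These ranges fix the scale of additive errors, and the proofs in [BCC25] use them too.

A contract is a vector $p\in\mathbb R^m_{\ge0}$. When an agent of type $\theta\in[0,1]$ plays $a$, the agent and the principal receive
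$$U^A_\theta(p,a)=F_a\cdot p-\theta c_a,\qquad U^P(p,a)=F_a\cdot(r-p)\le 1 .$$
The agent plays a maximizer $b^\theta(p)$ of $U^A_\theta(p,\cdot)$, with ties resolved in the principal's favor. We write $U^P(p,\theta)=U^P(p,b^\theta(p))$. The agent's utility
$$u_p(\theta)=\max_a U^A_\theta(p,a)$$
is convex in $\theta$, with slopes in $[-1,0]$.

For a type distribution $\Gamma$, let $U^P_\Gamma(p)=\mathbb E_{\theta\sim\Gamma}[U^P(p,\theta)]$ and $\mathsf{OPT}=\sup_p U^P_\Gamma(p)$. As in [BCC25], $\Gamma$ is arbitrary and is accessed through an oracle for the probabilities of intervals. A finitely supported $\Gamma$ may be listed explicitly. An additive FPTAS returns a contract of value at least $\mathsf{OPT}-\epsilon$ in time polynomial in the input size and $1/\epsilon$.

### 2.2 Learning an Optimal Contract

Here the principal knows $F$, $c$ and $r$, but not $\Gamma$. In each round $t\le T$ the principal posts a contract $p_t$, a fresh type drawn from $\Gamma$ responds, and only the outcome is observed. The regret is
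$$R_T=T\cdot\mathsf{OPT}-\mathbb E\sum_{t\le T}U^P_\Gamma(p_t).$$

## 3 An Additive PTAS for Arbitrary Type Distributions

**Theorem 3.1.** *For every $\epsilon\in(0,1]$, a contract of value at least $\mathsf{OPT}-6\epsilon$ can be found in time $\mathrm{poly}(n^{1/\epsilon},m)$.*

Fix $\alpha\in(0,1]$. For each contract $p$, define the contract $p'$ and the function $g_p$ by
$$p'=p+\alpha(r-p),\qquad g_p(\theta)=\frac{u_{p'}(\theta)-u_p(\theta)}{\alpha}.$$
Both terms of the numerator have slopes in $[-1,0]$, so $g_p$ is $(1/\alpha)$-Lipschitz. The first lemma shows that $g_p$ can stand in for the principal's utility. The second shows that few types suffice to integrate it.

**Lemma 3.2.** *For all $p$ and $\theta$, we have $U^P(p,\theta)\le g_p(\theta)\le U^P(p',\theta)+\alpha$.*

*Proof.* Passing from $p$ to $p'$ adds $\alpha U^P(p,a)$ to the agent's utility for each action $a$. The maximum therefore grows by at least the amount added to the old maximizer, and by at most the amount added to the new maximizer $a'=b^\theta(p')$. Hence $U^P(p,\theta)\le g_p(\theta)\le U^P(p,a')$. Finally,
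$$U^P(p,a')=U^P(p',a')+\alpha U^P(p,a')\le U^P(p',\theta)+\alpha. \qquad\square$$

**Lemma 3.3.** *Take knots $0=t_0<\dots<t_D=1$ such that every open gap $(t_{j-1},t_j)$ has length at most $h$ and $\Gamma$-probability at most $w$. Obtain $\widehat\Gamma$ from $\Gamma$ by randomly rounding each type in a gap to one of the gap's endpoints, preserving its mean. Then, for every contract $p$,*
$$\big|\mathbb E_{\widehat\Gamma}[g_p]-\mathbb E_\Gamma[g_p]\big|\le hw/\alpha .$$

*Proof.* Fix a contract $q$ and let $a_j=b^{t_j}(q)$. In expectation, rounding replaces $u_q$ on each gap by its chord, which lies above $u_q$.

The chord on $(t_{j-1},t_j)$ has slope at most $-c_{a_j}$, because type $t_{j-1}$ can play $a_j$. The function $u_q$ lies above the line of slope $-c_{a_{j-1}}$ through the chord's left end, because every type can play $a_{j-1}$. So on this gap the chord exceeds $u_q$ by an amount between $0$ and $h(c_{a_{j-1}}-c_{a_j})$. Summing over the gaps,
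$$0\le \mathbb E_{\widehat\Gamma}[u_q]-\mathbb E_\Gamma[u_q]\le hw\,(c_{a_0}-c_{a_D})\le hw .$$
Apply this to $q=p'$ and $q=p$, and subtract. $\square$

*Proof of Theorem 3.1.* Let $k=\lceil1/\epsilon\rceil$ and $\alpha=1/k$.

**Discretize.** Round the types up to multiples of $1/k^2$. The resulting distribution $\Gamma_1$ is found with $O(k^2)$ oracle calls. Take as knots the multiples of $1/k$ and the quantiles
$$\min\{t:\Gamma_1([0,t])\ge i/k\},\qquad 0<i<k.$$
There are at most $2k$ knots, and every open gap has length and $\Gamma_1$-probability at most $1/k$. Round $\Gamma_1$ to $\widehat\Gamma$ as in Lemma 3.3. The first rounding changes $\mathbb E[g_p]$ by at most $\alpha$, by the Lipschitz bound, and so does the second, by the lemma. Thus
$$\big|\mathbb E_{\widehat\Gamma}[g_p]-\mathbb E_\Gamma[g_p]\big|\le2\alpha\qquad\text{for every contract }p. \tag{1}$$

**Solve.** For each of the at most $n^{2k}$ assignments of an action $a_t$ to every knot $t$, maximize $\sum_t\widehat\Gamma(t)\,U^P(p,a_t)$ over the contracts $p$ that make each $a_t$ a best response of $t$. This is a linear program whose objective is at most $1$. By the tie-breaking rule, the objective is at most $U^P_{\widehat\Gamma}(p)$, with equality when $a_t=b^t(p)$ for all $t$. So the best solution $q$ among these programs maximizes $U^P_{\widehat\Gamma}$.

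**Return $q'=q+\alpha(r-q)$.** For any contract $p$, Lemma 3.2, inequality (1) and the optimality of $q$ give
$$
\begin{aligned}
U^P_\Gamma(p)&\le\mathbb E_\Gamma[g_p]\le\mathbb E_{\widehat\Gamma}[g_p]+2\alpha\le U^P_{\widehat\Gamma}(p')+3\alpha\le U^P_{\widehat\Gamma}(q)+3\alpha\\
&\le\mathbb E_{\widehat\Gamma}[g_q]+3\alpha\le\mathbb E_\Gamma[g_q]+5\alpha\le U^P_\Gamma(q')+6\alpha .
\end{aligned}
$$
Take the supremum over $p$ and use $\alpha\le\epsilon$. $\square$

## 4 Ruling Out an Additive FPTAS

**Theorem 4.1.** *Unless P = NP, single-dimensional Bayesian contract design has no additive FPTAS. This holds even if all rewards are in $\{0,1\}$ and $\Gamma$ is the uniform distribution on $\{1/N,2/N,\dots,1\}$, listed explicitly.*

**Challenges.** A reduction from a covering problem would like each type to check one covering constraint. All types share the same actions, however, so a type may take an action meant for another.

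**Previous Approach.** The proof in [BCC25] bounds the principal's utility type by type, with cases according to the action played. Companion actions force the payments to be large, and an extra type of cost zero charges the principal for each set that is paid. We keep the idea of one outcome per covering object, with a small charge on its payment.

**High-Level Construction.** We bound the principal's utility for all types at once. There are $N$ effort levels, one per edge of a graph plus a null level. The rewards are chosen so that, after information rents are subtracted, the principal's loss is at least a *sum of squares* measuring each type's distance from its intended level.

The same rents force a payment of at least $1/2$ on an endpoint of every edge. To charge for these payments, we let every action reach every vertex with the same small additional probability, which has no effect on incentives.

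### 4.1 Proof of Theorem 4.1

Let $G=(V,E)$ be a graph without isolated vertices, with edges $e_1,\dots,e_{N-1}$ and $N\ge2$. Computing the minimum size $\tau$ of a vertex cover is NP-hard [Kar72]. Note that $\tau<N$ and $|V|<2N$.

**Construction.** Set
$$\lambda=\frac1{N^4},\qquad x_j=\frac{j(2N-1-j)}{N^2}\quad(0\le j<N),\qquad W=\frac1{N^3}\sum_{i=0}^{N-1}i^2 .$$

- **Outcomes.** Each vertex is an outcome of reward $1$. One more outcome $\bot$ has reward $0$.
- **Actions.** There is an action $a_0$ of level $0$, and an action $a_{j,v}$ of level $j$ for each $j\ge1$ and each endpoint $v\in e_j$. An action of level $j$ has effort $j/N$.
- **Distributions.** Action $a_0$ puts probability $\lambda$ on each vertex and the rest on $\bot$. Action $a_{j,v}$ is obtained from $a_0$ by moving probability $x_j$ from $\bot$ to $v$.
- **Types.** The types $\theta_i=(N-i)/N$, for $0\le i<N$, are equally likely.

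The distributions are valid because $x_j\le1-1/N$ and $\lambda|V|\le 1/N$. Direct calculation gives
$$\frac{x_j-x_{j-1}}2=\frac{N-j}{N^2},\qquad \frac{N^2x_i}{2}=(N-i)\,i+\sum_{s<i}s,\qquad \frac1N\sum_i\frac{x_i}2=W. \tag{2}$$

Under a contract $p$, every action pays the common *base*
$$B=F_{a_0}\cdot p\ \ge\ \lambda\sum_{v\in V}p_v$$
plus a *bonus*. The bonus is $0$ for $a_0$ and $x_j(p_v-p_\bot)$ for $a_{j,v}$. The expected reward at level $j$ is $\lambda|V|+x_j$. We show that
$$\mathsf{OPT}=W+\lambda|V|-\lambda\tau/2. \tag{3}$$

**If analysis.** Pay $1/2$ on the vertices of a minimum cover and $0$ elsewhere. Then $B=\lambda\tau/2$, and the largest bonus at level $j$ is $x_j/2$.

By (2), going from the best action of level $j-1$ to the best action of level $j$ changes the utility of $\theta_i$ by $(i-j)/N^2$. So $\theta_i$ has a best response of level $i$ with bonus $x_i/2$. By the tie-breaking rule, the principal gets at least $\lambda|V|-B+x_i/2$ from this type. Averaging over $i$ proves "$\ge$" in (3).

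**Only if analysis.** Fix any contract $p$. Say that $\theta_i$ plays an action of level $j_i$ and bonus $\pi_i$, so that its utility is $B+\pi_i-(N-i)j_i/N^2$.

Type $\theta_0$ gets at least $B$, by playing $a_0$. Type $\theta_i$ gets at least $j_{i-1}/N^2$ more than $\theta_{i-1}$, by copying that type's action. Adding up these inequalities gives
$$N^2\pi_i\ \ge\ (N-i)\,j_i+\sum_{s<i}j_s. \tag{4}$$
When (4) is summed over all types, $j_i$ has coefficient $(N-i)+(N-1-i)=2N-1-2i$. Therefore
$$N^2\sum_i(x_{j_i}-\pi_i)\le\sum_i\big[j_i(2N-1-j_i)-(2N-1-2i)j_i\big]=\sum_i\big[i^2-(j_i-i)^2\big],$$
and so
$$U^P_\Gamma(p)\ \le\ W+\lambda|V|-\Big(B+\frac1{N^3}\sum_i(j_i-i)^2\Big).$$
It remains to see that the term in parentheses is at least $\lambda\tau/2$.

- If some $j_i\ne i$, the term is at least $N^{-3}=\lambda N>\lambda\tau/2$.
- If $j_i=i$ for all $i$, then (4) and (2) give $\pi_i\ge x_i/2$. For $i\ge1$ we have $\pi_i=x_i(p_v-p_\bot)$ for some $v\in e_i$, so $p_v\ge1/2$. Thus $\{v:p_v\ge1/2\}$ is a vertex cover, and $B\ge\lambda\tau/2$.

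This proves (3). An additive FPTAS with $\epsilon=\lambda/4$ would return, in polynomial time, a contract $p$ whose value we can evaluate exactly. By (3),
$$\tau=\Big\lfloor \tfrac2\lambda\big(W+\lambda|V|-U^P_\Gamma(p)\big)\Big\rfloor,$$
so we could compute $\tau$ in polynomial time. $\square$

## 5 Learning Contracts with the Same Two Lemmas

The quantity $\mathbb E_\Gamma[g_p]$ can be sampled from outcomes alone, so Lemmas 3.2 and 3.3 also apply to learning. As in [BCC25], we do not ask for computational efficiency here.

### 5.1 Setting and Assumptions

We adopt the two assumptions of [BCC25]. Contracts lie in $[0,1]^m$, and $\mathsf{OPT}$ refers to such contracts. The distribution $\Gamma$ has a density bounded by $\beta$, where necessarily $\beta\ge1$.

Besides Bernstein's inequality, we use the Kiefer–Wolfowitz theorem [KW60]. It states that a finite set of vectors spanning a space of dimension $d$ carries a probability distribution with the following property: $M=\mathbb E[ff^\top]$ is invertible on that space, and $f^\top M^{-1}f\le d$ for every $f$ in the set.

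### 5.2 A No-Regret Algorithm

Fix $\alpha\in(0,1]$ and let $D=\lceil\alpha^{-4/3}\rceil$. The *arms* are the points of the grid $\mathcal P\subset[0,1]^m$ of step $1/\lceil\alpha^{-2}\rceil$. Their number $K$ satisfies $\log K=O(m\log(2/\alpha))$.

To *pull* an arm $p$, draw $s$ uniformly from $[0,\alpha]$, post $p^s=p+s(r-p)\in[0,1]^m$, observe the outcome $\omega$, and record $Z=r_\omega-p_\omega\in[-1,1]$. Let $\mu(p)=\mathbb E_\Gamma[g_p]$.

**Lemma 5.1.** *A pull of $p$ has $\mathbb E[Z]=\mu(p)$ and earns the principal at least $\mu(p)-\alpha$ in expectation. Moreover, $\max_{\mathcal P}\mu\ge\mathsf{OPT}-2\alpha$.*

*Proof.* The function
$$s\mapsto u_{p^s}(\theta)=\max_a\big[U^A_\theta(p,a)+sU^P(p,a)\big]$$
is piecewise linear. Except at finitely many $s$, its derivative is $U^P(p,b^\theta(p^s))=\mathbb E[Z\mid s,\theta]$. Averaging over $s$ gives $\mathbb E[Z\mid\theta]=g_p(\theta)$. The principal earns $(1-s)Z\ge Z-\alpha$.

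Finally, $\mu\ge U^P_\Gamma$ by Lemma 3.2. Also $\mu$ is $(2/\alpha)$-Lipschitz in the maximum norm, since $u_p(\theta)$ and $u_{p'}(\theta)$ are $1$-Lipschitz in $p$. So rounding a contract to $\mathcal P$ lowers $\mu$ by at most $2\alpha$. $\square$

**Lemma 5.2.** *Let $X\subseteq\mathcal P$ and $\zeta,\delta\in(0,1]$. With $O(D\zeta^{-2}\log(2K/\delta))$ pulls of arms in $X$, and without knowing $\beta$, one can estimate $\mu$ on all of $X$ within $\zeta+3\beta\alpha$, with probability at least $1-\delta$.*

*Proof.* Let $f(p)=(g_p(j/D))_{j=0}^D$. Lemma 3.3, with $h=1/D$ and $w=\beta/D$, gives a vector $\phi$ such that
$$|\mu(p)-f(p)\cdot\phi|\le\xi:=\frac{\beta}{\alpha D^2}\qquad\text{for all }p.$$
Apply the Kiefer–Wolfowitz theorem to $\{f(p):p\in X\}$, with $d\le D+1$. Draw an arm $y$ from the resulting distribution, pull it, and set $Y_p=f(p)^\top M^{-1}f(y)$ for each $p\in X$. Then
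$$|Y_p|\le d,\qquad \mathbb E[Y_p^2]\le d,\qquad \mathbb E\big[Y_p\,(f(y)\cdot\phi)\big]=f(p)\cdot\phi .$$
By Cauchy–Schwarz,
$$|\mathbb E[Y_pZ]-\mu(p)|\le\xi\sqrt d+\xi\le3\xi\sqrt D\le3\beta\alpha.$$
Average independent copies of $Y_pZ$, and apply Bernstein's inequality with a union bound over $X$. $\square$

**Theorem 5.3.** *There is an algorithm, not requiring $\beta$, with $R_T=\widetilde O\big((\sqrt m+\beta)\,T^{7/10}\big)$.*

*Proof.* Let $\alpha=T^{-3/10}$ and $\kappa=3\beta\alpha$. All arms start active. In phase $\ell=1,2,\dots$, apply Lemma 5.2 to the active arms with $\zeta=2^{-\ell}$ and $\delta=1/T$, using $T_\ell=\Theta(4^\ell D\log(2KT))$ pulls. Then discard each arm whose estimate is more than $2\zeta$ below the largest one. Stop after $T$ rounds.

There are $O(\log T)$ phases, so failed estimates contribute $O(\log T)$ to the regret. Suppose that none fails. If a phase discards the best active arm, then the arm with the largest estimate survives, and its mean is at most $2\kappa$ lower. Also, every survivor is within $4\zeta+2\kappa$ of the best arm that was active in that phase. Hence every arm pulled in phase $\ell$ is within $O(2^{-\ell}+\ell\kappa)$ of $\max_{\mathcal P}\mu$.

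Phase $\ell$ lasts at most $\min(T,T_\ell)\le\sqrt{TT_\ell}$ rounds. Summing over the phases and using Lemma 5.1,
$$R_T=\widetilde O\big(\sqrt{mDT}+\beta\alpha T\big).$$
Since $D=O(T^{2/5})$, the claim follows. $\square$

**Remark 5.4.** For an arbitrary $\Gamma$, use $w=1$ and $D=\lceil\alpha^{-4}\rceil$. The bias in Lemma 5.2 is then at most $3/(\alpha\sqrt D)\le3\alpha$. With $\alpha=T^{-1/6}$, the same proof gives $R_T=\widetilde O(\sqrt m\,T^{5/6})$. So the density assumption is not necessary for sublinear regret with any number of actions, which answers a question of [BCC25].

### 5.3 Sample Complexity

**Theorem 5.5.** *Given $\beta$ and $\eta,\delta\in(0,1]$, a contract of value at least $\mathsf{OPT}-\eta$ can be found, with probability at least $1-\delta$, from*
$$O\Big(\beta^{4/3}\eta^{-10/3}\big(m\log(2\beta/\eta)+\log(1/\delta)\big)\Big)$$
*samples.*

*Proof.* Let $\alpha=\eta/(11\beta)$. Apply Lemma 5.2 to $\mathcal P$ with $\zeta=\beta\alpha$, and let $q$ have the largest estimate. With probability at least $1-\delta$, Lemma 5.1 gives $\mu(q)\ge\mathsf{OPT}-2\alpha-8\beta\alpha$. Return $q'$. By Lemma 3.2,
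$$U^P_\Gamma(q')\ge\mu(q)-\alpha\ge\mathsf{OPT}-\eta. \qquad\square$$

## 6 Discussion and Future Work

The two halves of the main result come from one property of the agent's utility: its slope in the type is minus the effort exerted. Since effort is monotone and bounded, a few types suffice for the PTAS. Since the slopes accumulate into rents, they force the payments in the reduction.

Our reduction relies on all types facing the same contract, so it does not settle the question of [BCC25] about an additive FPTAS for menus. We also do not know whether the regret exponents $7/10$ and $5/6$ are optimal.

## References

- [ADLT23] T. Alon, P. Dütting, Y. Li, I. Talgam-Cohen. Bayesian analysis of linear contracts. EC 2023. Full version: Approximate optimality of linear contracts under uncertainty, arXiv:2211.06850.
- [ADT21] T. Alon, P. Dütting, I. Talgam-Cohen. Contracts with private cost per unit-of-effort. EC 2021. arXiv:2111.09179.
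- [ASZ26] R. Ai, D. Simchi-Levi, H. Zhong. Minimax-optimal online contract design with unrestricted bounded contracts. arXiv:2609.20353.
- [BCC25] M. Bernasconi, M. Castiglioni, A. Celli. Single-dimensional contract design: efficient algorithms and learning. arXiv:2502.11661.
- [CCLXZ25] M. Castiglioni, J. Chen, M. Li, H. Xu, S. Zuo. A reduction from multi-parameter to single-parameter Bayesian contract design. SODA 2025. arXiv:2404.03476.
- [CMG22] M. Castiglioni, A. Marchesi, N. Gatti. Bayesian agency: linear versus tractable contracts. *Artificial Intelligence*, 2022. arXiv:2106.00319.
- [DRT21] P. Dütting, T. Roughgarden, I. Talgam-Cohen. The complexity of contracts. *SIAM Journal on Computing*, 2021. arXiv:2002.12034.
- [FKM05] A. Flaxman, A. Kalai, H. B. McMahan. Online convex optimization in the bandit setting: gradient descent without a gradient. SODA 2005.
- [GSW21] G. Guruganesh, J. Schneider, J. Wang. Contracts under moral hazard and adverse selection. EC 2021. arXiv:2010.06742.
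- [Kar72] R. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 1972.
- [KW60] J. Kiefer, J. Wolfowitz. The equivalence of two extremum problems. *Canadian Journal of Mathematics*, 1960.
- [LSW20] T. Lattimore, C. Szepesvári, G. Weisz. Learning with good feature representations in bandits and in RL with a generative model. ICML 2020.
- [Mye81] R. Myerson. Optimal auction design. *Mathematics of Operations Research*, 1981.
- [PBC26] R. Poiani, M. Bernasconi, A. Celli. Regret minimization in single-dimensional contract-design with binary actions. arXiv:2606.06125.
- [Rot92] G. Rote. The convergence rate of the sandwich algorithm for approximating convex functions. *Computing*, 1992.
- [Z+23] B. Zhu, S. Bates, Z. Yang, Y. Wang, J. Jiao, M. I. Jordan. The sample complexity of online contract design. EC 2023.
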